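\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\bp}{\mathrm{bp}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\op}[1]{\,{[}_{#1}\,}
\newcommand{\cl}[1]{\,{]}_{#1}\,}
\newcommand{\slot}[1]{\,{\bullet}_{#1}\,}

\begin{document}

\title{\bf Inapproximability of sorting by prefix transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A prefix transposition cuts an initial segment off a permutation
and reinserts it further to the right.
Sorting by Prefix Transpositions (SBPT) asks for a shortest sequence
of such moves that sorts a given permutation.
Dias and Meidanis introduced the problem in 2002 and gave a $2$-approximation,
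but whether it is NP-hard has remained open.
We prove that SBPT is NP-hard, and in fact APX-hard:
it is NP-hard to approximate within $1.000076$.
The reduction builds on Jiang's encoding of linear forests by interleaved pairs of markers,
which was devised for Maximal Strip Recovery.
The same lower bound holds, for both signed and unsigned permutations,
when prefix reversals or prefix transreversals are allowed as well.
We also show that the amount by which the optimum exceeds the breakpoint lower bound
is W[2]-hard to compute and NP-hard to approximate within $\Omega(\log n)$.
\end{abstract}

\section{Introduction}

The order of the genes in a genome can be modeled as a permutation,
and two genomes can be compared by counting the rearrangements
needed to turn one into the other~\cite{FLRTV09}.
One of the basic rearrangements is the \emph{transposition},
which exchanges two adjacent blocks~\cite{BP98}.
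Since the work of Gates and Papadimitriou on pancake flipping~\cite{GP79},
rearrangements have also been studied under the restriction
that they involve the first element.
A \emph{prefix transposition} is a move
$$
ABC \;\mapsto\; BAC,
$$
where $A$ and $B$ are nonempty blocks and $C$ may be empty.
A \emph{scenario} is a sequence of moves that sorts a permutation.
For instance,
$$
\underline{2}\;\;\underline{4\;\;1}\;\;3
\quad\mapsto\quad
\underline{4}\;\;\underline{1\;\;2\;\;3}
\quad\mapsto\quad
1\;\;2\;\;3\;\;4
$$
is a scenario of length two.
For a permutation $\pi$ of $\{1,\ldots,n\}$, put $\pi_{n+1}=n+1$,
and let $\bp(\pi)$ be the number of \emph{breakpoints},
that is, of indices $1\le i\le n$ with $\pi_{i+1}\ne\pi_i+1$.
A move removes at most two breakpoints, so every scenario has length at least $\bp(\pi)/2$.
The example has four breakpoints, and its scenario is therefore optimal.

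Dias and Meidanis~\cite{DM02} introduced the problem of finding a shortest scenario.
They gave a $2$-approximation, which is the best published ratio that we know of,
and a polynomial-time test for whether the breakpoint bound is attained.
Chitturi and Sudborough~\cite{CS12} and Labarre~\cite{La13}
improved the bounds on the worst-case number of moves,
and the former authors proved NP-completeness for strings with repeated symbols.

For permutations, no hardness result has been published.
Bulteau, Fertin, and Rusu proved NP-hardness for the two neighboring problems,
sorting by transpositions~\cite{BFR12} and sorting by prefix reversals~\cite{BFR15}.
Both of their proofs show that it is hard to tell whether the breakpoint bound is attained.
For prefix transpositions that question is easy,
so a hardness proof has to control scenarios that waste moves.
The complexity of the following problem is listed as open in~\cite[Table~1]{La20}.
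We call it \emph{Sorting by Prefix Transpositions} (SBPT).
\begin{description}
\item{INSTANCE:}
A permutation $\pi$ of $\{1,\ldots,n\}$.
\item{QUESTION:}
Find a sequence of prefix transpositions that transforms $\pi$ into the identity
and has the minimum possible length $d(\pi)$.
\end{description}

Our main theorem determines its complexity.

\begin{theorem}\label{thm:main}
SBPT is NP-hard and APX-hard.
It is NP-hard to approximate within $1.000076$.
\end{theorem}

In view of the $2$-approximation, SBPT is APX-complete,
and it has no polynomial-time approximation scheme unless P~$=$~NP.

Prefix transpositions have also been combined with other prefix operations,
for which approximation algorithms were given in~\cite{HRRSY08,LFD17}.
Write $-A$ for the reversal of a block $A$, with all signs flipped if the permutation is signed.
A \emph{prefix reversal} is a move $AC\mapsto(-A)C$.
A \emph{prefix transreversal} is a move $ABC\mapsto(-B)AC$ or $ABC\mapsto B(-A)C$.

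\begin{theorem}\label{thm:mixed}
Theorem~\ref{thm:main} remains true, for signed and for unsigned permutations,
if prefix reversals or prefix transreversals of either kind, in any combination,
are allowed in addition to prefix transpositions.
\end{theorem}

Define the \emph{excess} of $\pi$ as $\ex(\pi)=d(\pi)-\lceil\bp(\pi)/2\rceil$.
Excess zero can be recognized in polynomial time~\cite{DM02},
so one may hope to handle small excess efficiently too.
The next theorem limits this hope.

\begin{theorem}\label{thm:excess}
Deciding whether $\ex(\pi)\le k$ is W[2]-hard with parameter $k$.
Moreover, for some constant $c>0$, it is NP-hard to approximate $\ex(\pi)$ within $c\log n$.
\end{theorem}

Our starting point is Jiang's proof that Maximal Strip Recovery is APX-hard~\cite{Ji11}.
Jiang splits the edges of a graph of maximum degree $3$ into two linear forests
and writes each path as a chain of interleaved pairs of markers.
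Two pairs then intersect exactly when their vertices are adjacent,
and two intersecting pairs cannot both be kept as strips.
We use the same layout with a different meaning.
A pair delimits a block that has to be moved,
and two intersecting blocks cannot both be moved until a third operation has separated them.
We chain all these operations into one long program,
which a scenario must follow unless it wastes moves.
The vertices whose operations are postponed form a vertex cover,
and we determine the cost of postponing them exactly.

Three further ingredients have precedents.
Describing transpositions by triples of letters in a word comes from~\cite{BFR12}.
Gadgets in which a key must be used before a test appear in~\cite{BFR15}.
Our splitting of a prefix transposition into two steps corresponds to
Labarre's comparison with prefix exchanges~\cite{La13},
and our program is a traversal of the cycle graph of Bafna and Pevzner~\cite{BP98}.

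Section~\ref{sec:pre} collects definitions and known results.
Section~\ref{sec:main} proves Theorem~\ref{thm:main},
first as an NP-hardness reduction and then as an L-reduction.
Section~\ref{sec:more} proves Theorems~\ref{thm:mixed} and~\ref{thm:excess},
and Section~\ref{sec:remarks} discusses what remains open.

\section{Preliminaries}
\label{sec:pre}

\paragraph{L-reduction.}

For minimization problems X and Y, an \emph{L-reduction}~\cite{PY91}
is given by polynomial-time maps $f,g$ and constants $\alpha,\beta>0$.
The map $f$ sends an instance $x$ of X to an instance of Y,
the map $g$ sends a solution $y$ of $f(x)$ to a solution of $x$, and
\begin{align}
\opt(f(x)) &\le \alpha\cdot\opt(x), \label{eq:L1}\\
\val(g(y))-\opt(x) &\le \beta\cdot\bigl(\val(y)-\opt(f(x))\bigr). \label{eq:L2}
\end{align}
A $(1+\epsilon)$-approximation for Y then yields a $(1+\alpha\beta\epsilon)$-approximation for X.

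\paragraph{Hard covering problems.}

A \emph{vertex cover} of a graph or hypergraph $H$ is a set of vertices that meets every edge.
Let $\tau(H)$ be the minimum size of a vertex cover.
We use the following results.
\begin{itemize}
\item
Min-VC-3 is the problem of finding a minimum vertex cover in a graph of maximum degree at most $3$.
It is APX-hard~\cite{AK00}, and NP-hard to approximate within $1.0101215$~\cite{CC06}.
\item
Hitting Set is the same problem for arbitrary hypergraphs.
It is W[2]-hard when parameterized by the solution size~\cite{DF99}.
For some constant $c'>0$, it is NP-hard to approximate within $c'\log s$,
where $s$ is the size of the instance~\cite{RS97}.
\end{itemize}

\paragraph{Linear forests.}

A \emph{linear forest} is a disjoint union of paths.
The edges of a graph of maximum degree at most $3$ can be partitioned into two linear forests
in polynomial time~\cite{AEH80,AC81}.

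\paragraph{Contacts, steps, and events.}

We append to every permutation a sentinel $z$, which is never moved.
Each element has a left end and a right end, except that $z$ has only a left end.
If $y$ immediately follows $x$, then the right end of $x$ and the left end of $y$
form a \emph{contact}, written $x\to y$.
The left end of the first element is in no contact, and is called \emph{free}.

We split each move into two halves.
The intermediate \emph{configuration} consists of a \emph{line}, which ends with $z$,
and a \emph{circle}, which we write in parentheses.
Let $u$ be the first element of the line, and let $x\to y$ be a contact.
The \emph{step at $x$} first \emph{joins} the contact $x\to u$
and then \emph{cuts} the contact $x\to y$,
so that $y$ becomes the first element of the line.
There are two kinds of steps. With $x$ the last element of the block $A$, they are
$$
\text{closing:}\quad AC\;\mapsto\;(A),\,C
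\qquad\qquad
\text{opening:}\quad (A),\,C\;\mapsto\;AC.
$$
The move $ABC\mapsto BAC$ is the closing step at the last element of $B$,
followed by the opening step at the last element of $A$.
Conversely, $2l$ steps that start from a permutation and are alternately closing and opening
amount to at most $l$ prefix transpositions.

We call joins and cuts \emph{events}.
The definition of a step gives the following.

\begin{proposition}\label{prp:events}
In the list of events of a scenario, joins and cuts alternate,
any two consecutive events concern contacts with a common end,
and each move consists of at most four consecutive events.
\end{proposition}

\section{SBPT is APX-hard}
\label{sec:main}

\subsection{NP-hardness reduction from Min-VC-3 to SBPT}

Let $H$ be a graph of maximum degree at most $3$, with $m\ge1$ edges and no isolated vertices.
Let $G$ be the disjoint union of two copies of $H$ and one extra edge.
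The only purpose of this doubling is to make $\tau(G)=2\tau(H)+1$ odd.
Partition the edges of $G$ into linear forests $F_1$ and $F_2$.
The construction has two stages: from $G$ to a word of markers, and from the word to a permutation.

\paragraph{The word of markers.}

An \emph{instruction} $j$ has three markers: two \emph{brackets} $\op j$ and $\cl j$,
and a \emph{slot} $\slot j$.
It is \emph{ready} in a word if $\op j$ precedes $\cl j$ and $\slot j$ is not between them.
To \emph{execute} a ready instruction, move the subword between its brackets to its slot,
and delete its three markers.
An order of the instructions is \emph{legal} if each is ready when its turn comes.
We use the following instructions:
\begin{itemize}
\item
a \emph{vertex instruction} for each vertex $v$ and each forest $F_i$ that has an edge at $v$;
\item
a \emph{separator} $r_e$ for each edge $e$;
\item
a \emph{key} $\kappa_{v,e,i}$ and a \emph{test} $\theta_{v,e,i}$
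for each edge $e$, each endpoint $v$ of $e$, and each $i\in\{1,2\}$.
\end{itemize}
Let $N$ be their total number.
Each edge of $G$ accounts for one separator, four keys, four tests,
and at most two vertex instructions, so
\begin{equation}\label{eq:N}
N\le 11(2m+1).
\end{equation}

The word $W$ is the concatenation, in any order, of the following gadgets.
\begin{description}
\item{\emph{Path gadgets.}}
For each maximal path of $F_1$ or $F_2$ with $t\ge2$ vertices,
let $x_1,\ldots,x_t$ be its vertex instructions and $r_1,\ldots,r_{t-1}$ its separators,
in order along the path. The gadget is
$$
\op{x_1}\;\Gamma_1\cdots\Gamma_{t-1}\;\cl{x_t}\quad\slot{x_1}\cdots\slot{x_t},
\qquad\text{where}\quad
\Gamma_i=\op{r_i}\op{x_{i+1}}\cl{r_i}\cl{x_i}\slot{r_i}.
$$
\item{\emph{Lock gadgets.}}
For each key $\kappa=\kappa_{v,e,i}$ and its test $\theta=\theta_{v,e,i}$, the gadget is
$$
\op\theta\op\kappa\slot\theta\cl\kappa\cl\theta\slot\kappa.
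$$
\end{description}
Figure~\ref{fig:path} shows a path gadget.
The brackets of the vertex instructions form Jiang's interleaving pattern~\cite{Ji11},
so they have the following property.

\begin{proposition}\label{prp:path}
The bracketed intervals of two vertex instructions intersect
exactly when the instructions belong to consecutive vertices of one path.
\end{proposition}

\begin{figure}[htb]
$$
\begin{array}{ll}
\text{(a)}&
\op1\op r\op2\cl r\cl1\slot r\op{r'}\op3\cl{r'}\cl2\slot{r'}\cl3\slot1\slot2\slot3\\[6pt]
\text{(b)}&
\op1\op r\slot{r'}\cl3\slot1\cl r\cl1\slot r\op{r'}\op3\cl{r'}\slot3\\[6pt]
\text{(c)}&
\op1\cl1\op3\cl3\slot1\slot3
\end{array}
$$
\caption{\small
(a) The gadget of a path with vertex instructions $1,2,3$ and separators $r,r'$.
(b) After $2$ is executed, neither $1$ nor $3$ is ready.
(c) After $r$ and $r'$ are executed too, both are ready.}
\label{fig:path}
\end{figure}

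\begin{lemma}\label{lem:legal}
Let $K$ be a vertex cover of $G$.
Every order that consists of the following three stages is legal:
\textup{(i)} all keys and the vertex instructions of the vertices outside $K$;
\textup{(ii)} all tests and separators;
\textup{(iii)} the vertex instructions of the vertices in $K$.
\end{lemma}

\begin{proof}
The markers of each instruction lie in one gadget, so we treat the gadgets separately.
In a lock gadget, the key is ready, and executing it leaves $\op\theta\cl\theta\slot\theta$.

Consider a path gadget.
The vertices outside $K$ are independent.
By Proposition~\ref{prp:path}, the instructions of stage~(i) have disjoint intervals,
and their slots lie to the right of all these intervals.
Hence they can be executed in any order.
Afterwards each $\Gamma_i$ is in one of three states.
\begin{enumerate}
\item
Neither $x_i$ nor $x_{i+1}$ has been executed, and $\Gamma_i$ is unchanged.
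Then $r_i$ is ready, and executing it replaces $\Gamma_i$ by $\cl{x_i}\op{x_{i+1}}$.
\item
$x_i$ has been executed.
The subword $\op{r_i}\op{x_{i+1}}\cl{r_i}$ has moved to the right,
and only $\slot{r_i}$ remains in the place of $\Gamma_i$.
Then $r_i$ is ready, and executing it returns $\op{x_{i+1}}$ to that place.
\item
$x_{i+1}$ has been executed.
The subword $\cl{r_i}\cl{x_i}\slot{r_i}$ has moved to the right,
and only $\op{r_i}$ remains in the place of $\Gamma_i$.
Then $r_i$ is ready.
Executing it exchanges its bracketed subword with the single marker $\cl{x_i}$,
which returns $\cl{x_i}$ to the place of $\Gamma_i$.
\end{enumerate}
In each case the markers outside $\Gamma_i$ keep their relative order,
and the other separators keep their states.
So the separators can be executed in any order.
The gadget then consists of the adjacent pairs $\op{x_i}\cl{x_i}$ of the remaining instructions,
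followed by their slots.
Stage~(iii) is thus legal in any order.
\end{proof}

\paragraph{The permutation.}

Group the instructions into \emph{sections}.
The section $S_v$ of a vertex $v$ lists the keys $\kappa_{v,e,1}$,
then the vertex instructions of $v$, and then the keys $\kappa_{v,e,2}$.
The section $S_e$ of an edge $e=uv$ is
$$
\theta_{u,e,1},\;\theta_{v,e,1},\;r_e,\;\theta_{u,e,2},\;\theta_{v,e,2}.
$$
List all vertex sections and then all edge sections,
and number the instructions $1,\ldots,N$ in this order.

Put a new element, called a \emph{filler}, in each of the $3N+1$ gaps of $W$,
including the two outer gaps.
Let $p$ be the first filler and $q$ the last.
We name the fillers next to the markers of instruction $j$ as follows,
so that most fillers have two names:
$$
a_j\op j a'_j,\qquad\quad b_j\cl j b'_j,\qquad\quad c_j\slot j c'_j.
$$
Replace each closing bracket $\cl j$ by an element $s_j$, called a \emph{token}.
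Opening brackets and slots are not elements; they only label contacts between fillers.
Call the resulting sequence the \emph{body}.
The initial permutation consists of one more token $s_0$ followed by the body.
It has $4N+2$ elements.

Executing $j$ on the body removes $s_j$
and moves the block from $a'_j$ to $b_j$ to the position between $c_j$ and $c'_j$.
This creates the contacts $a_j\to b'_j$, $c_j\to a'_j$, and $b_j\to c'_j$,
and preserves the contacts at the markers of the other instructions.
The body always starts with $p$ and ends with $q$.
Hence all legal orders produce the same sequence $U^*$ of fillers,
and we can compute $U^*$ by Lemma~\ref{lem:legal}, taking all vertices for $K$.
The final permutation is
$$
U^*\;s_N\;s_{N-1}\cdots s_1\;s_0.
$$
Rename the elements so that the final permutation is the identity,
and let $\pi$ be the initial permutation. This is our instance of SBPT.

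For readability we write the contacts of the final permutation with $\Rightarrow$
and those of the initial permutation with $\to$.
The \emph{program} is the following list of all $8N+4$ of these contacts.
For $j=1,\ldots,N$ in turn, it has the eight contacts
\begin{equation}\label{eq:program}
\begin{array}{llll}
s_j\Rightarrow s_{j-1}, & s_j\to b'_j, & a_j\Rightarrow b'_j, & a_j\to a'_j,\\[2pt]
c_j\Rightarrow a'_j, & c_j\to c'_j, & b_j\Rightarrow c'_j, & b_j\to s_j,
\end{array}
\end{equation}
and it ends with $q\Rightarrow s_N$, $q\to z$, $s_0\Rightarrow z$, $s_0\to p$.
Consecutive contacts of the program have a common end.
Every element has different successors in the two permutations,
so no contact is both initial and final, and $\bp(\pi)=4N+2$.

\paragraph{From a vertex cover to a scenario.}

An instruction takes four steps, whether the body is on the line or on the circle.

\begin{lemma}\label{lem:four}
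Suppose that the body is a contiguous part either of the line, with no circle present,
or of the only circle.
If $j$ is ready, then the steps at $s_j,a_j,c_j,b_j$, in this order,
execute $j$ on the body, put $s_j$ at the front of the line, and have no other effect.
The steps alternate between closing and opening.
They begin with a closing step in the first case and with an opening step in the second.
\end{lemma}

\begin{proof}
Let $B$ be the block from $a'_j$ to $b_j$. Since $j$ is ready, $c_j$ is not in $B$.
In the first case, write the line as $ABs_jC$,
and write $AC=D_1D_2$, where $D_1$ ends with $c_j$. The four steps give
$$
ABs_jC\;\mapsto\;(ABs_j),\,C\;\mapsto\;Bs_jD_1D_2
\;\mapsto\;(Bs_jD_1),\,D_2\;\mapsto\;s_jD_1BD_2.
$$
In the second case, let $C$ be the line,
and write the circle as $(D_1D_2Bs_j)$, where $D_1$ ends with $c_j$. The four steps give
\begin{align*}
(D_1D_2Bs_j),\,C&\;\mapsto\;D_1D_2Bs_jC\;\mapsto\;(D_1D_2),\,Bs_jC\\
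&\;\mapsto\;D_2D_1Bs_jC\;\mapsto\;(D_2D_1B),\,s_jC.\qedhere
\end{align*}
\end{proof}

Executing the instructions out of order leaves the tokens in the wrong order.
The next lemma repairs this at a cost of only one step per postponed vertex, plus one.

\begin{lemma}\label{lem:upper}
If $G$ has a vertex cover $K$ of size $2h-1$, then $d(\pi)\le 2N+1+h$.
\end{lemma}

\begin{proof}
Split the list $1,\ldots,N$ as
$$
X_0\;Y_1\;X_1\;Y_2\cdots Y_{2h-1}\;X_{2h-1},
$$
where $Y_i$ consists of the vertex instructions of the $i$th vertex of $K$.
All these parts are nonempty, and $X_{2h-1}$ ends with the edge sections.
For a part $X$, let $\hat X$ be the sequence of its tokens in decreasing order of index,
with $s_0$ appended in the case of $\hat X_0$.
Executing the instructions of $X$ in increasing order by Lemma~\ref{lem:four}
puts $\hat X$ at the front of the line.
Let $\sigma_i$ be the last token of $\hat X_i$, and let $U$ always denote the current body.
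For $0\le i\le h-1$, put
\begin{align*}
P_i&=\hat X_i\hat Y_i\cdots\hat X_1\hat Y_1\hat X_0,\\
Q_i&=\hat X_{h+i}\hat Y_{h+i}\cdots\hat X_{h+1}\hat Y_{h+1}\hat X_h,\\
R_i&=\hat X_{2h-1}\hat X_{h-1}\;\hat X_{2h-2}\hat X_{h-2}\cdots\hat X_{h+i+1}\hat X_{i+1}.
\end{align*}
Thus $P_0=\hat X_0$, $Q_0=\hat X_h$, and $R_{h-1}$ is empty.

We first execute the parts
$$
X_0,\;X_h,\;X_1,\;X_{h+1},\;\ldots,\;X_{h-1},\;X_{2h-1}
$$
in this order, and only later the parts $Y_i$.
This is legal by Lemma~\ref{lem:legal}, whatever the order of the parts $Y_i$.
After the parts $X_i$, the line is $R_0Q_0P_0Uz$.
The steps at $q$ and at $s_0$ turn it into $UR_0Q_0P_0z$.
The step at $\sigma_h$ then gives the case $i=0$ of the configuration
\begin{equation}\label{eq:inv}
(UR_iQ_i),\;P_iz.
\end{equation}

For $i<h-1$, we pass from $i$ to $i+1$ as follows.
Recall that $R_i=R_{i+1}\hat X_{h+i+1}\hat X_{i+1}$.
Execute $Y_{i+1}$, with the body on the circle, and take the opening step at $\sigma_{i+1}$.
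The result is the line
$$
Q_i\,U\,R_{i+1}\,\hat X_{h+i+1}\,P_{i+1}\,z.
$$
Execute $Y_{h+i+1}$, with the body on the line, and take the closing step at $\sigma_{h+i+1}$.
The result is
$$
(\hat Y_{h+i+1}\,Q_i\,U\,R_{i+1}\,\hat X_{h+i+1}),\;P_{i+1}z,
$$
which is \eqref{eq:inv} for $i+1$.

When $i=h-1$, execute $Y_h$ and take the opening step at $\sigma_h$.
This gives $U^*Q_{h-1}\hat Y_hP_{h-1}z$, the final permutation.

Closing and opening steps have alternated throughout.
There are $4N$ steps for the instructions, two steps at $q$ and $s_0$,
and $1+2(h-1)+1=2h$ further steps at the tokens $\sigma_i$.
Together they amount to at most $2N+1+h$ moves.
\end{proof}

\paragraph{From a scenario to a vertex cover.}

An arbitrary scenario need not execute instructions at all.
The next lemma therefore makes no assumption about its form.

\begin{lemma}\label{lem:lower}
From any scenario of $l$ moves for $\pi$,
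one can compute in polynomial time a vertex cover of $G$ of size at most $2l-4N-2$.
\end{lemma}

\begin{proof}
Call an event \emph{essential} if it is the first cut of an initial contact
or the last join of a final contact.
Each contact $\gamma$ of the program has exactly one essential event.
Let $\mu(\gamma)$ be the index of the move that contains this event.
An initial contact $\gamma$ is present at all times before move $\mu(\gamma)$,
and a final contact $\gamma$ is present at all times after it.
The number of inessential events is at most
$$
w=4l-(8N+4).
$$
The proof has four parts.

\smallskip
\textbf{\em 1. The program is interrupted at most $w$ times.}
A \emph{junction} is an end that belongs to both an initial contact and a final contact.
Every end is a junction except the left ends of $s_0$ and $p$, so there are $8N+3$ junctions.
A junction is \emph{intact} if the essential events of its two contacts
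are consecutive in the list of all events, and \emph{broken} otherwise.

The inessential events divide the essential ones into at most $w+1$ runs.
Hence at least $8N+3-w$ pairs of essential events are consecutive.
By Proposition~\ref{prp:events}, each such pair concerns
an initial contact and a final contact with a common end, which is thus an intact junction.
Different pairs give different junctions, since an end determines its two contacts.
So at most $w$ junctions are broken.

Identify a section $S$ with the sublist of the program that belongs to its instructions,
and let $\br(S)$ be the number of broken junctions between consecutive contacts of $S$.
Then $\sum_S\br(S)\le w$.
Call a contiguous sublist of the program \emph{intact}
if all junctions between its consecutive contacts are intact.
The essential events of an intact sublist form an interval of the list of events,
in the order of the program or in the reverse order.

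\smallskip
\textbf{\em 2. The gadgets constrain the order of events.}
Suppose that some initial contacts and some final contacts together form a circle.
After the last of these final contacts has had its essential event,
all of them are present.
No circle exists at the end of a move.
So there are an initial contact $\gamma$ and a final contact $\gamma'$ on the circle
with $\mu(\gamma)\le\mu(\gamma')$.

In the lock gadget of $\kappa$ and $\theta$, we have $a_\kappa=a'_\theta$ and $a'_\kappa=c_\theta$.
The contacts $a_\kappa\to a'_\kappa$ and $c_\theta\Rightarrow a'_\theta$ thus form a circle, and
\begin{equation}\label{eq:lock}
\mu(a_\kappa\to a'_\kappa)\le\mu(c_\theta\Rightarrow a'_\theta).
\end{equation}

Next let $e$ be an edge.
In its path gadget, let $r$ be its separator,
and let $x$ and $y$ be the vertex instructions of its endpoints, in path order.
Then $b'_r=b_x$, $c'_x=c_y$, and $a'_y=b_r$. This gives the circle
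$$
b_r\;\to\;s_r\;\to\;b_x\;\Rightarrow\;c_y\;\Rightarrow\;b_r.
$$
Its two initial contacts belong to $r$, and its two final contacts belong to $x$ and $y$.
Hence there are an endpoint $v=v(e)$ of $e$,
a final contact $\xi$ of a vertex instruction of $v$,
and an initial contact $\rho$ of $r_e$, such that
\begin{equation}\label{eq:edge}
\mu(\rho)\le\mu(\xi).
\end{equation}

\smallskip
\textbf{\em 3. Every edge $e$ satisfies $\br(S_{v(e)})+\br(S_e)\ge2$.}
Let $v=v(e)$, and take $\xi$ and $\rho$ as above.
For $i=1,2$, let $\gamma_i$ and $\delta_i$ be the contacts on the left and right sides
of~\eqref{eq:lock} for the key $\kappa_{v,e,i}$ and the test $\theta_{v,e,i}$.
The section $S_v$ contains $\gamma_1,\xi,\gamma_2$ in this order,
and $S_e$ contains $\delta_1,\rho,\delta_2$ in this order.
Each of these six contacts has at least three contacts of its own section on either side.
Indeed, $\gamma_i$ and $\delta_i$ are the fourth and fifth contacts
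of their instructions in~\eqref{eq:program},
and the instructions of $\xi$ and $\rho$ have whole instructions on both sides.

Let $I_i$ be the sublist of $S_v$ with extremities $\gamma_i$ and $\xi$,
and let $J_i$ be the sublist of $S_e$ with extremities $\delta_i$ and $\rho$.
No junction is internal to two of these four sublists.
Suppose that $\br(S_v)+\br(S_e)\le1$.
Then, for some $i$, both $I_i$ and $J_i$ are intact,
and their essential events form two disjoint intervals of the list of events.

Moreover, one of the sections $S_v$ and $S_e$ is intact as a whole.
A move has at most four events.
So each of the three named contacts in that section
shares its move only with essential events of the same section.
It follows that $\mu(\xi)\ne\mu(\rho)$ and $\mu(\gamma_i)\ne\mu(\delta_i)$.
If the interval of $I_i$ comes first, then $\mu(\xi)<\mu(\rho)$, contrary to~\eqref{eq:edge}.
If the interval of $J_i$ comes first, then $\mu(\delta_i)<\mu(\gamma_i)$, contrary to~\eqref{eq:lock}.

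\smallskip
\textbf{\em 4. The vertices $v(e)$ form a small cover.}
The set $K$ of all vertices $v(e)$ is a vertex cover,
and it can be read off the scenario in polynomial time.
For each $v\in K$, choose an edge $e_v$ with $v(e_v)=v$.
These edges are distinct, so
$$
2|K|\;\le\;\sum_{v\in K}\bigl(\br(S_v)+\br(S_{e_v})\bigr)\;\le\;w\;=\;4l-8N-4.\qedhere
$$
\end{proof}

The two bounds match, and NP-hardness follows.

\begin{lemma}\label{lem:iff}
The graph $H$ has a vertex cover of size at most $k$
if and only if $\pi$ has a scenario of length at most $2N+2+k$.
The cover can be computed from the scenario in polynomial time.
\end{lemma}

\begin{proof}
Suppose that $H$ has a vertex cover of size $k'\le k$.
Its two copies and one endpoint of the extra edge form a vertex cover of $G$ of size $2k'+1$.
Lemma~\ref{lem:upper} with $h=k'+1$ gives $d(\pi)\le2N+2+k$.

Conversely, given a scenario of length at most $2N+2+k$,
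Lemma~\ref{lem:lower} produces a vertex cover of $G$ of size at most $2k+2$.
At least one of its vertices lies on the extra edge.
Hence one of the two copies of $H$ is covered by at most $k$ vertices.
\end{proof}

\subsection{L-reduction from Min-VC-3 to SBPT}

Let $f$ map $H$ to $\pi$, and write $\tau=\tau(H)$.
Lemma~\ref{lem:iff} gives
\begin{equation}\label{eq:exact}
d(\pi)=2N+2+\tau.
\end{equation}
A vertex covers at most three edges, so $m\le3\tau$. Together with~\eqref{eq:N}, this yields
$$
d(\pi)\le 44m+24+\tau\le133\,\tau+24.
$$
If $\tau<240$, then $H$ has fewer than $720$ edges.
Graphs of this bounded size can be solved directly, so we may assume $\tau\ge240$.
Then \eqref{eq:L1} holds with $\alpha=133.1$.

Let $g$ map a scenario of length $l$ to the vertex cover of $H$ given by Lemma~\ref{lem:iff}.
This cover has size at most
$$
l-2N-2=\tau+\bigl(l-d(\pi)\bigr),
$$
so \eqref{eq:L2} holds with $\beta=1$.

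Thus SBPT is APX-hard.
Since $133.1\cdot0.000076<0.0101215$,
a $1.000076$-approximation for SBPT would approximate Min-VC-3 within $1.0101215$,
which is NP-hard.
Theorem~\ref{thm:main} is proved.

\section{Inapproximability results for related problems}
\label{sec:more}

\paragraph{Signed permutations with reversals and transreversals.}

Give every element of $\pi$ a positive sign.
Lemma~\ref{lem:upper} still applies, since it uses only prefix transpositions.

For the lower bound, let an element carry its two ends with it when it is reversed.
A contact is an unordered pair of touching ends,
and the free end is the outer end of the first element.
The proof of Lemma~\ref{lem:lower} uses two facts about moves:
no circle exists at the end of a move, and Proposition~\ref{prp:events} holds.
In particular, it allows an intact sublist to be traversed in either direction.

It remains to extend Proposition~\ref{prp:events}.
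For a block $A$, let $A^-$ and $A^+$ be the ends that face left and right before the move.
The new moves consist of the following events.
$$
\begin{array}{l|llll}
\text{move}&\text{join}&\text{cut}&\text{join}&\text{cut}\\ \hline
AC\mapsto(-A)C & A^-C^- & C^-A^+ & & \\
ABC\mapsto(-B)AC & A^-B^- & B^-A^+ & A^+C^- & C^-B^+\\
ABC\mapsto B(-A)C & A^-C^- & C^-B^+ & B^+A^+ & A^+B^-
\end{array}
$$
In each row, consecutive contacts share an end,
the first contact contains the old free end, and the last contains the new free end.
So Proposition~\ref{prp:events} holds.
Lemmas~\ref{lem:lower} and~\ref{lem:iff}, and hence the L-reduction,
are therefore valid for every set of moves in Theorem~\ref{thm:mixed}.

\paragraph{Unsigned permutations with reversals and transreversals.}

We use the standard device of simulating a sign by a long increasing run.
Let $L=2N+2+|V(H)|$.
Replace each element of $\pi$ by an increasing run of $2L+2$ consecutive integers,
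keeping the relative order of values, and call the result $\pi'$.
The scenario of Lemma~\ref{lem:upper} also sorts $\pi'$.

Consider any scenario of length $l$ for $\pi'$.
If $l>L$, then $V(H)$ is a vertex cover of size at most $l-2N-2$.
Otherwise the scenario cuts at most $2L$ times,
so every run contains two adjacent elements that are never cut apart.
Keep one such pair from each run, and view it as a signed element,
positive when the pair is increasing.
Each move acts on these pairs as a prefix transposition, a signed prefix reversal,
a signed prefix transreversal, or not at all.
We obtain a signed scenario of length at most $l$ for $\pi$,
and from it a vertex cover of $H$ of size at most $l-2N-2$.

Thus the optimum for $\pi'$ is again $2N+2+\tau(H)$,
and the L-reduction holds with the same constants.
This proves Theorem~\ref{thm:mixed}.

\paragraph{The excess over the breakpoint bound.}

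Let $H$ now be a hypergraph with at least one edge, no empty edge, and no isolated vertex.
As before, let $G$ consist of two copies of $H$ and one extra edge.
Give each vertex one vertex instruction for each edge that contains it.
Keys, tests, and separators are defined as before.
The section $S_e$ lists the tests $\theta_{v,e,1}$ for all $v\in e$,
then $r_e$, and then the tests $\theta_{v,e,2}$ for all $v\in e$.
In place of the path gadgets,
an edge with vertex instructions $x_1,\ldots,x_t$ and separator $r$ gets the gadget
$$
\op{x_1}\slot{x_2}\cl{x_1}\;\;\cdots\;\;
\op{x_{t-1}}\slot{x_t}\cl{x_{t-1}}\;\;
\op{x_t}\op r\slot{x_1}\cl r\cl{x_t}\;\;\slot r.
$$
The rest of the construction is unchanged.
The path gadgets were used only in Lemma~\ref{lem:legal} and in deriving~\eqref{eq:edge},
so we recheck these two points.

For Lemma~\ref{lem:legal}, note that the brackets in the new gadget remain properly nested
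and that $\slot r$ is never enclosed. So $r$ is always ready.
The slot of $x_i$ starts in the block of $x_{i-1}$,
travels to the block of $x_{i-2}$ when $x_{i-1}$ is executed, and so on.
Before $r$ is executed, the only vertex instruction whose brackets enclose this slot
is the first unexecuted one among $x_{i-1},\ldots,x_1,x_t,\ldots,x_i$.
Hence $x_i$ is ready as long as some other $x_j$ is unexecuted.
This is the case throughout stage~(i), because $K$ meets the edge.
After $r$ is executed, the slot of $x_i$ is enclosed only by the first unexecuted instruction
among $x_{i-1},\ldots,x_1$, if there is one.
So $x_i$ is ready throughout stage~(iii).

For~\eqref{eq:edge}, the gadget provides the circle
$$
a'_r=c_{x_1}\;\Rightarrow\;a'_{x_1}=c_{x_2}\;\Rightarrow\;\cdots\;\Rightarrow\;
a'_{x_t}=a_r\;\to\;a'_r.
$$
Its initial contact belongs to $r$, and each of its final contacts belongs to some $x_i$, as required.

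Consequently \eqref{eq:exact} holds for hypergraphs too.
Since $\bp(\pi)=4N+2$, we obtain
$$
\ex(\pi)=\tau(H)+1.
$$
This is a parameterized reduction from Hitting Set, which proves W[2]-hardness.
Also, $\pi$ has length polynomial in the size of $H$, and $\tau(H)\le\ex(\pi)\le2\tau(H)$.
So the logarithmic lower bound for Hitting Set carries over with a smaller constant.
This proves Theorem~\ref{thm:excess}.

\section{Concluding remarks}
\label{sec:remarks}

The lower bound $1.000076$ is far from the ratio $2$ of Dias and Meidanis,
and we have not tried to optimize it.
By~\eqref{eq:exact}, the loss comes from the $2N$ moves
that are spent on instructions regardless of the vertex cover.
Most of these instructions are keys and tests,
so a more economical lock gadget would improve the bound directly.

In our instances, the initial and final contacts form a single alternating path.
Equivalently, the cycle graph of $\pi$ has just one cycle.
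The difficulty therefore does not come from choosing an order in which to treat many cycles.
It comes from choosing where to interrupt a sequence of steps that is otherwise forced.

Our proof does not cover the models in which suffix operations are allowed
together with prefix operations~\cite{LFD17}.
There a permutation has two free ends,
and two intact sublists of the program can be traversed during the same period.
The third part of the proof of Lemma~\ref{lem:lower} then no longer applies.
We leave these models open.

\end{document}
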